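\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathbf m}
\newcommand{\ii}{\mathrm i}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\so}{\mathrm{so}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sect}[1]{\bigskip\begin{center}\sc #1\end{center}\nopagebreak}

\begin{document}

\begin{center}
\bf A SHORT PROOF OF THE CLASSIFICATION THEOREM FOR\\
REPRESENTATIONS OF THE ALGEBRA $U'_q(\so_n)$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Iorgov and Klimyk on the
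nonstandard $q$-deformation $U'_q(\so_n)$, $n\ge3$, where $q$ is any
nonzero complex number other than a root of unity: all finite dimensional
representations are completely reducible, and the irreducible ones are the
known representations of the classical and nonclassical types. Both
assertions follow from one upper bound for the dimension of the image of
the algebra in a representation. The argument is the same for both types
and both parities of $n$, and it includes the cases $n=3,4$.
\end{abstract}

\sect{1. Introduction}

The algebra $U'_q(\so_n)$ of Gavrilik and Klimyk [3] is a deformation of
$U(\so_n)$ which, unlike the Drinfeld--Jimbo deformation, respects the
chain $\so_n\supset\so_{n-1}\supset\cdots$. It is a coideal subalgebra of
$U_q(\mathrm{sl}_n)$ [14], it acts on tensor powers of spinor
representations [17, 19], and it has recently been used in the theory of
webs [1].

Two families of its irreducible finite dimensional representations were
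constructed by formulas of Gel'fand--Tsetlin type: the classical family in
[2, 3] and the nonclassical family in [8]. Iorgov and Klimyk [9] proved
that there are no other irreducible finite dimensional representations and
that complete reducibility holds. Their induction starts from the cases
$n=3,4$, settled in [5--7]. It uses Clebsch--Gordan coefficients and a
Wigner--Eckart theorem to derive equations for the matrix elements of an
unknown representation. These equations are solved for each type and each
parity of $n$, and extensions are then excluded case by case. An approach
through highest weights was outlined by Klimyk [11]. Wenzl [18] recovered
the list of irreducible representations by constructing Verma modules,
proving a basis theorem for them, and determining their finite dimensional
quotients after a study of $n=3$ and $n=4$. For $q$ an indeterminate,
Watanabe [15] developed a highest weight theory which covers the classical
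family.

The proof given here is a count of dimensions. We show that an
indecomposable representation has a \emph{level} $\ell$, which is read off
from the spectrum of any one generator. Let $A\supset B\supset C$ be the
images of $U'_q(\so_n)$, $U'_q(\so_{n-1})$, $U'_q(\so_{n-2})$, and let $e$
be the projector for an extreme eigenvalue of the last generator. Then
$A/AeA$ has only smaller levels, while $AeA=BeB$ and $e$ commutes with
$C$. This bounds $\dim A$, and the known representations already attain
the bound. So there is no room for another irreducible representation or
for a nontrivial extension. We need no tensor products, Verma modules,
Casimir elements or Poincar\'e--Birkhoff--Witt theorem. The only facts
about $U'_q(\so_n)$ taken from the literature are the properties of the
two families listed in section 3; they are also taken as known in [9].

The passage from $A$ to $AeA$ and $A/AeA$ comes from the basic
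construction of Jones [10], as used by Wenzl [16] to prove semisimplicity
of Brauer algebras (see also [4]). The basic construction also appears in
[17], in the study of centralizer algebras of spinor representations.
These are known beforehand to be semisimple; our point is that the method
applies to an arbitrary finite dimensional quotient of $U'_q(\so_n)$. The
difference operator in section 4 is the Macdonald operator of rank one,
whose role in representations of Askey--Wilson algebras is well known
[12, 20]. Proposition 1 is an analogue of the Euler angles, and its graded
version is familiar from the theory of quantum groups (cf.\ [13]).

Throughout, $q\in\C^*$ is not a root of unity, a value of $q^{1/2}$ is
fixed, and all representations are complex and finite dimensional.

\sect{2. The algebra $U'_q(\so_n)$ and its Euler decomposition}

The unital algebra $U_n=U'_q(\so_n)$ has generators
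$I_{21},I_{32},\dots,I_{n,n-1}$. We rescale them by putting
$X_k=(q-q^{-1})I_{k+1,k}$, and we use the notation
\[
c(z)=z+z^{-1},\qquad s(z)=z-z^{-1},\qquad [j]=s(q^j)/s(q).
\]
The defining relations say that $X_jX_k=X_kX_j$ for $|j-k|>1$ and that any
two neighbouring generators $X,Y$ satisfy
\begin{align}
X^2Y-[2]XYX+YX^2&=-s(q)^2\,Y, \label{r1}\\
XY^2-[2]YXY+Y^2X&=-s(q)^2\,X. \label{r2}
\end{align}
The relations do not change when products are reversed. Hence the
transposes of the operators $X_k$ of a representation again define a
representation. Inside $U_n$, we write $U_k$ for the subalgebra generated
by $X_1,\dots,X_{k-1}$; thus $U_1=\C$. A product of subspaces means the
linear span of the products of their elements.

\begin{proposition}\label{euler}
For $n\ge2$ we have $U_n=U_{n-1}\,\C[X_{n-1}]\,U_{n-1}$.
\end{proposition}

\begin{proof}
The case $n=2$ is trivial. For $n=3$ put $X=X_1$, $Y=X_2$. It suffices to
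show that $E=\C[X]\,\C[Y]\,\C[X]$ is the whole algebra after passing to
the graded algebra associated with the filtration by word length. There
\eqref{r1} and \eqref{r2} hold with zero on the right. For $Z=XY-qYX$ they
read $XZ=q^{-1}ZX$ and $ZY=q^{-1}YZ$, so that
\begin{equation}\label{move}
XY^jZ^k=q^{j-k}\,Y^jZ^kX+[j]\,Y^{j-1}Z^{k+1}.
\end{equation}
By \eqref{move}, the monomials $Y^jZ^kX^r$ span a left ideal containing 1,
that is, the whole algebra. Since $[j]\ne0$ for $j\ge1$, the same formula
shows by induction on $k$ that all these monomials lie in $E$.

Let $n>3$ and write $P_k=\C[X_k]$. Since $P_{n-1}$ commutes with
$U_{n-2}$, the inductive hypothesis and the case $n=3$ give
\[
P_{n-1}U_{n-1}P_{n-1}=U_{n-2}\,P_{n-1}P_{n-2}P_{n-1}\,U_{n-2}
\subset U_{n-2}\,P_{n-2}P_{n-1}P_{n-2}\,U_{n-2}.
\]
Therefore $U_{n-1}P_{n-1}U_{n-1}$ is a subalgebra, and it contains all the
generators.
\end{proof}

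\sect{3. The known representations of the classical and nonclassical types}

The representations $T_\m$ of the classical type [2, 3] are labelled by
the dominant weights $\m=(m_1,\dots,m_p)$ of $\so_n$, where
$p=\lfloor n/2\rfloor$. The entries lie all in $\Z$ or all in
$\frac12+\Z$, and
\[
m_1\ge\dots\ge m_p\ge0\quad(n=2p+1),\qquad
m_1\ge\dots\ge m_{p-1}\ge|m_p|\quad(n=2p).
\]
The representations $T_{\epsilon,\m}$ of the nonclassical type [8] are
labelled by signs $\epsilon=(\epsilon_2,\dots,\epsilon_n)$ and by weights
with entries in $\frac12+\Z$ such that $m_1\ge\dots\ge m_p\ge\frac12$. We
call the representations of both families \emph{standard}.

Let $\m$ and $\nu$ be weights of the same family, for $n$ and $n-1$
respectively. We write $\nu\prec\m$ if all their entries are congruent
modulo $\Z$ and
\begin{equation}\label{between}
m_1\ge\nu_1\ge m_2\ge\nu_2\ge\cdots,
\end{equation}
where the last of the $n-1$ terms is replaced by its absolute value. We
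use the following facts from [2, 3, 8]; the explicit formulas are
reproduced in [9, section 3].

\begin{itemize}
\item[(S1)] The standard representations are irreducible and pairwise
nonequivalent.
\item[(S2)] For $n\ge3$, the restriction of $T_\m$ to $U_{n-1}$ is
$\bigoplus_{\nu\prec\m}T_\nu$, and that of $T_{\epsilon,\m}$ is
$\bigoplus_{\nu\prec\m}T_{(\epsilon_2,\dots,\epsilon_{n-1}),\nu}$. For
$n=2$ these representations are one-dimensional, with
$T_\m(X_1)=c(\ii q^{m_1})$, $\ii=\sqrt{-1}$, and
$T_{\epsilon,\m}(X_1)=c(\epsilon_2q^{m_1})$.
\item[(S3)] $T_{\epsilon,\m}$ is equivalent to the representation
$X_k\mapsto\epsilon_{k+1}T_{(1,\dots,1),\m}(X_k)$.
\end{itemize}

Property (S3) is immediate from the formulas. In the Gel'fand--Tsetlin
basis, $T_{\epsilon,\m}(X_k)$ depends on $\epsilon$ only through a factor
$\epsilon_{k+1}$ in its diagonal part, and each off-diagonal term changes
one entry $m_{j,k}$ of the $k$-th row of a tableau by $\pm1$. It remains
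to multiply each basis vector by
$\prod_{k<n}\prod_j\epsilon_{k+1}^{\,m_{j,k}-1/2}$.

\sect{4. Auxiliary propositions on spectra}

For $\zeta^4=1$ and $\ell\in\frac12\Z_{\ge0}$ put
\[
S(\zeta,\ell)=\{c(\zeta q^j):\ j=-\ell,-\ell+1,\dots,\ell\}.
\]
The pair $(\zeta,\ell)$ is called \emph{admissible} unless $\zeta=\pm1$
and $\ell\in\Z$. Since $c(z)=c(z')$ exactly when $z'=z^{\pm1}$, and $q$ is
not a root of unity,
\begin{equation}\label{incl}
S(\zeta',\ell')\subset S(\zeta,\ell)\quad\Longleftrightarrow\quad
\zeta'=\zeta^{\pm1}\ \text{ and }\ \ell-\ell'\in\Z_{\ge0}.
\end{equation}

Let $X,Y$ be operators on a finite dimensional space $\HH$ satisfying
\eqref{r1} and \eqref{r2}, and let $\HH_t$ be the generalized eigenspace
of $X$ for the number $t$. The polynomial
$\varphi(t,u)=t^2-[2]tu+u^2+s(q)^2$ satisfies
\begin{equation}\label{factor}
\varphi(t,c(z))=\bigl(t-c(z/q)\bigr)\bigl(t-c(qz)\bigr).
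\end{equation}
Relation \eqref{r1} says that $\varphi(L_X,R_X)Y=0$, where $L$ and $R$
denote left and right multiplication. The only eigenvalue of
$\varphi(L_X,R_X)$ on the block $\Hom(\HH_u,\HH_t)$ is $\varphi(t,u)$.
Hence
\begin{equation}\label{shift}
Y\HH_{c(z)}\subset\HH_{c(z/q)}+\HH_{c(qz)}.
\end{equation}
We call $\alpha\in\C^*$ \emph{extreme} for $X$ if $c(\alpha)\in\Spec X$
and $c(\alpha/q)\notin\Spec X$.

\begin{proposition}\label{rankone}
Let $\alpha$ be extreme for $X$, and let $e\in\C[X]$ be the projector onto
$W=\HH_{c(\alpha)}$. Then

{\rm(a)} $X\,\C[Y]e\subset\C[Y]e$ and $\dim\C[Y]e\le|\Spec Y|$;

{\rm(b)} $\alpha=\zeta q^{-\ell}$ for an admissible pair $(\zeta,\ell)$,
and $\Spec Y$ contains $S(\zeta,\ell)$ or $S(-\zeta,\ell)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the action of $X$ on $YW$.} If $\alpha=\pm1$, then
$c(q\alpha)=c(\alpha/q)$, so $YW=0$ by \eqref{shift}. Then $XW=0$ by
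\eqref{r2}, which contradicts $c(\alpha)=\pm2$. Thus $\alpha\ne\pm1$, and
the function $c$ is invertible near $\alpha$. Applying its local inverse
to $X|_W$, we obtain an operator $K$ on $W$ with the single eigenvalue
$\alpha$ such that $X|_W=c(K)$. By \eqref{r1} and \eqref{factor}, the
element $Y|_W$ of $\Hom(W,\HH)$ is annihilated by
$(L_X-R_{c(K/q)})(L_X-R_{c(qK)})$. The first factor is invertible because
$c(\alpha/q)\notin\Spec X$. So on $W$ we have
\begin{equation}\label{initial}
X=c(K),\qquad XY=Y\,c(qK).
\end{equation}

\emph{Step 2: $X$ as a difference operator.} Put
$\RR=\C[a^{\pm1},w^{\pm1}]$, $y=c(w)$ and $\RR_0=\C[a^{\pm1},y]$, so that
$\RR=\RR_0\oplus w\RR_0$. Define a linear map $\pi:\RR_0\to\Hom(W,\HH)$ by
$\pi(y^ka^j)=Y^kK^j$. For $F=F(a,w)\in\RR_0$ put
\[
DF=\frac{s(aw)\,F(a,qw)+s(w/a)\,F(a,w/q)}{s(w)}.
\]
The map $D$ is $\C[a^{\pm1}]$-linear, $D1=c(a)$ and $Dy=c(qa)\,y$. Since
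$\varphi(c(q^{\pm1}w),y)=0$,
\[
D(y^{k+2})=[2]\,y\,D(y^{k+1})-\bigl(y^2+s(q)^2\bigr)D(y^k).
\]
By \eqref{r2}, the operators $XY^k$ satisfy the same recurrence with $Y$
in place of $y$. Starting from \eqref{initial}, we find by induction that
$D\RR_0\subset\RR_0$ and
\begin{equation}\label{inter}
X\,\pi(F)=\pi(DF),\qquad F\in\RR_0.
\end{equation}

\emph{Step 3: the kernel of $\pi$.} The kernel $J_0$ of $\pi$ is a proper
ideal of $\RR_0$, and $DJ_0\subset J_0$ by \eqref{inter}. It generates in
$\RR$ the proper ideal $J=J_0\oplus wJ_0$, which is invariant under
$w\mapsto w^{-1}$. This ideal contains a power of $a-\alpha$ and the
element $P(w)=\chi(c(w))$, where $\chi$ is the characteristic polynomial
of $Y$. Therefore its zero set is $\{\alpha\}\times\Omega$, where
$\Omega=\Omega^{-1}$ is finite and nonempty, and
$c(\Omega)\subset\Spec Y$. For $F\in\RR_0$ we have
\[
D(yF)-c(w/q)\,DF=s(q)\,s(aw)\,F(a,qw).
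\]
Since $J_0$ generates $J$, it follows that
\begin{equation}\label{key}
F\in J\quad\Longrightarrow\quad s(aw)\,F(a,qw)\in J.
\end{equation}
Applying \eqref{key} $N$ times to $P$, we get $g(aw)P(q^Nw)\in J$, where
$g(t)=\prod_{j=0}^{N-1}s(q^jt)$. As $q$ is not a root of unity, the zeros
of $g$ are simple, and we may take $N$ so large that $P(w)$ and $P(q^Nw)$
are coprime. Then $g(aw)\in J$, and by symmetry $g(a/w)\in J$. These two
functions have independent differentials at each of their common zeros,
because $aw$ and $a/w$ are local coordinates. Hence $J$ is a radical
ideal.

\emph{Step 4: proof of} (a). The elements $a-\alpha$ and
$\prod_{t\in\Spec Y}(y-t)$ vanish on $\{\alpha\}\times\Omega$, so they lie
in $J\cap\RR_0=J_0$. The first of them gives $K=\alpha$, and then
\eqref{inter} gives $X\,\C[Y]e\subset\C[Y]e$. The second gives the bound
for the dimension.

\emph{Step 5: proof of} (b). Suppose that $\eta=\pm1$ belongs to $\Omega$.
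Then $F(\alpha,w)$ is divisible by $y-2\eta=w^{-1}(w-\eta)^2$ for every
$F\in J_0$, and hence for every $F\in J$. This is false for $F=g(aw)$.
Thus $\pm1\notin\Omega$.

By \eqref{key}, if $v\in\Omega$ and $qv\notin\Omega$, then
$s(\alpha v)=0$, that is, $\alpha v=\pm1$. Take a maximal progression
$u,qu,\dots,q^{2\ell}u$ in $\Omega$ and apply this to $v=q^{2\ell}u$ and
to $v=u^{-1}$. We obtain $u=\pm\alpha$ and $\alpha^2q^{2\ell}=\pm1$. So
$\zeta=\alpha q^\ell$ satisfies $\zeta^4=1$, and the progression consists
of the numbers $\pm\zeta q^j$, $j=-\ell,\dots,\ell$, with a common sign.
It avoids $\pm1$, so $(\zeta,\ell)$ is admissible, and $c$ maps it into
$\Spec Y$.
\end{proof}

A \emph{signature} is a sequence $\zeta=(\zeta_1,\dots,\zeta_{n-1})$ which
either equals $(\ii,\dots,\ii)$ or consists of signs $\pm1$.

\begin{proposition}\label{spectra}
Let $T$ be an indecomposable representation of $U_n$, $n\ge3$. There are a
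unique signature $\zeta$ and a unique number $\ell$, called the level of
$T$, such that for every $k$ the pair $(\zeta_k,\ell)$ is admissible and
$\Spec T(X_k)=S(\zeta_k,\ell)$.
\end{proposition}

\begin{proof}
We write $X_k$ for $T(X_k)$. The infinite sets $c(zq^{\Z})$ form a
partition of $\C$. The sum of the generalized eigenspaces of $X_k$ over
one of these sets is invariant under $X_{k\pm1}$ by \eqref{shift}, and
under the other generators because they commute with $X_k$. So
$\Spec X_k$ lies in one such set. Being finite, it gives rise to an
extreme number, and Proposition \ref{rankone}(b) shows that
$\Spec X_k\subset S(\zeta_k,\ell_k)$ for some $\zeta_k\in\{\ii,1,-1\}$ and
some $\ell_k$. We take $\ell_k$ as small as possible. Then one of the
numbers $\zeta_k^{\pm1}q^{-\ell_k}$ is extreme for $X_k$. By Proposition
\ref{rankone}(b) again, $(\zeta_k,\ell_k)$ is admissible, and for each
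neighbour $j$ of $k$ and a suitable sign
\[
S(\pm\zeta_k,\ell_k)\subset\Spec X_j\subset S(\zeta_j,\ell_j).
\]
By \eqref{incl}, $\zeta_j=\pm\zeta_k$ and $\ell_k\le\ell_j$. Exchanging
$j$ and $k$ gives $\ell_j=\ell_k$, so both inclusions are equalities.
Uniqueness follows from \eqref{incl}.
\end{proof}

\sect{5. The dimension of the image of a representation}

We first apply Proposition \ref{spectra} to the standard representations.
By (S2), the spectrum of $X_1$ is $S(\ii,m_1)$ in $T_\m$ and
$S(\epsilon_2,m_1)$ in $T_{\epsilon,\m}$. So the level is always $m_1$,
and $T_\m$ has signature $(\ii,\dots,\ii)$. By (S3), as $\epsilon$ varies
with $\m$ fixed, the signature of $T_{\epsilon,\m}$ runs through
$\{\pm1\}^{n-1}$ exactly once.

Now fix a signature $\zeta$. Let $\Lambda_n$ be the set of weights of the
classical family if $\zeta=(\ii,\dots,\ii)$, and of the nonclassical
family otherwise. For each $\m\in\Lambda_n$ there is exactly one standard
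representation with weight $\m$ and signature $\zeta$. We denote it, and
its space, by $V_\m$. The same notation is used for $U_k$, $k<n$, with the
signature $(\zeta_1,\dots,\zeta_{k-1})$; for $k=2$ it means
$X_1\mapsto c(\zeta_1q^{m_1})$. The spectra on a summand are contained in
the spectra on the whole space, so by \eqref{incl} property (S2) becomes
\begin{equation}\label{branch}
V_\m{\downarrow}_{U_{n-1}}=\bigoplus_{\nu\prec\m}V_\nu .
\end{equation}

Let $\ell$ be such that the pairs $(\zeta_k,\ell)$ are admissible. We call
a representation $T$ \emph{$\ell$-bounded} if
$\Spec T(X_k)\subset S(\zeta_k,\ell)$ for all $k$. By \eqref{incl}, for
$n\ge3$ this means that all its indecomposable summands have signature
$\zeta$ and levels in $\ell-\Z_{\ge0}$. In particular, the $\ell$-bounded
standard representations are the $V_\m$ with $\m$ in the finite set
\[
\Lambda_n(\ell)=\{\m\in\Lambda_n:\ \ell-m_1\in\Z_{\ge0}\}.
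\]
The classification theorem will be proved by induction on $n$, with the
following hypothesis. It is empty for $n=3$.

\begin{assumption}
If $n\ge4$, then every representation of $U_{n-1}$ is a direct sum of
standard representations.
\end{assumption}

\begin{proposition}\label{bound}
Let $n\ge3$ and let the Assumption hold. If $T$ is an $\ell$-bounded
representation of $U_n$, then
\begin{equation}\label{est}
\dim T(U_n)\le\sum_{\m\in\Lambda_n(\ell)}(\dim V_\m)^2 .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $\ell$ and write $X_k$ for $T(X_k)$. Put $A=T(U_n)$,
$B=T(U_{n-1})$, $C=T(U_{n-2})$ and $\alpha=\zeta_{n-1}q^{-\ell}$. Let
$e\in\C[X_{n-1}]$ be the projector, possibly zero, onto the generalized
eigenspace of $X_{n-1}$ for $c(\alpha)$. It commutes with $C$.

Let $U_n$ act on $A/AeA$ by left multiplication. The image of this
representation is isomorphic to $A/AeA$. The representation is
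$\ell$-bounded, and the number $c(\alpha)\in S(\zeta_{n-1},\ell)$ is not
an eigenvalue of $X_{n-1}$ in it. By Proposition \ref{spectra}, it has no
indecomposable summand of level $\ell$. So either $A/AeA=0$, or $\ell\ge1$
and the representation is $(\ell-1)$-bounded. By induction, $\dim A/AeA$
is at most the sum of the terms of \eqref{est} with $m_1<\ell$. It remains
to prove that
\begin{equation}\label{top}
\dim AeA\le\sum_{\m\in\Lambda_n,\ m_1=\ell}(\dim V_\m)^2 .
\end{equation}

We may suppose that $e\ne0$. Then $\alpha$ is extreme for $X_{n-1}$. By
Proposition \ref{euler},
\[
Be=C\,\C[X_{n-2}]e\,C .
\]
Since $X_{n-1}$ commutes with $C$, Proposition \ref{rankone}(a) gives
$X_{n-1}Be\subset Be$. Hence $Ae=Be$. The same argument for the transposed
representation gives $eA=eB$. Thus
\[
AeA=BeB .
\]

If $n=3$, then $B=\C[X_1]$. By Proposition \ref{rankone}(a) and its
transpose, each of $Be$ and $eB$ has dimension at most
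$|S(\zeta_1,\ell)|=\dim V_{(\ell)}$. This proves \eqref{top}.

Let $n\ge4$. By the Assumption, (S1) and the density theorem,
$B\cong\bigoplus_{\nu\in\Gamma}\End V_\nu$ for some
$\Gamma\subset\Lambda_{n-1}(\ell)$. By \eqref{branch}, likewise
$C\cong\bigoplus_\kappa\End V_\kappa$, where $\kappa$ runs over the
weights such that $\kappa\prec\nu$ for some $\nu\in\Gamma$. Choose an
idempotent $f_\kappa$ of rank one in each summand of $C$. Since
$C=\sum_\kappa Cf_\kappa C$ and $e$ commutes with $C$,
\begin{equation}\label{cells}
BeB=\sum_\kappa\,(Bf_\kappa)\,e\,(f_\kappa B).
\end{equation}
The rank of $f_\kappa$ on $V_\nu$ is 1 if $\kappa\prec\nu$ and 0
otherwise. For $\nu\in\Gamma$, the condition $\kappa\prec\nu$ gives
\[
\ell\ge\nu_1\ge\kappa_1\ge\nu_2\ge\kappa_2\ge\cdots,
\]
with the convention of \eqref{between}. This says that
$(\ell,\kappa)=(\ell,\kappa_1,\kappa_2,\dots)$ belongs to $\Lambda_n$ and
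that $\nu\prec(\ell,\kappa)$. Therefore, by \eqref{branch},
\[
\dim Bf_\kappa=\dim f_\kappa B
=\sum_{\nu\in\Gamma,\ \kappa\prec\nu}\dim V_\nu
\le\sum_{\nu\prec(\ell,\kappa)}\dim V_\nu=\dim V_{(\ell,\kappa)} .
\]
Together with \eqref{cells}, this proves \eqref{top}.
\end{proof}

\sect{6. Classification and complete reducibility}

\begin{theorem}
Let $n\ge3$ and let $q\in\C^*$ not be a root of unity. Then every finite
dimensional representation of $U'_q(\so_n)$ is equivalent to a direct sum
of representations $T_\m$ and $T_{\epsilon,\m}$.
\end{theorem}

\begin{proof}
We argue by induction on $n$, so the Assumption holds. It suffices to
consider an indecomposable representation $T$. Let $\zeta$ and $\ell$ be
its signature and level. The representation
\[
T'=T\oplus\bigoplus_{\m\in\Lambda_n(\ell)}V_\m
\]
is $\ell$-bounded. By (S1) and the density theorem, the restriction
homomorphism
\[
T'(U_n)\longrightarrow\bigoplus_{\m\in\Lambda_n(\ell)}\End V_\m
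\]
is surjective. By Proposition \ref{bound}, it is an isomorphism. Thus $T$,
which factors through $T'(U_n)$, is an indecomposable representation of
this direct sum of matrix algebras. It is therefore equivalent to one of
the $V_\m$.
\end{proof}

In view of (S1), the theorem contains both main results of [9].

\begin{corollary}[Iorgov--Klimyk]
For these $n$ and $q$, the representations $T_\m$ and $T_{\epsilon,\m}$
form a complete list of the irreducible finite dimensional representations
of $U'_q(\so_n)$ up to equivalence, and all finite dimensional
representations of this algebra are completely reducible.
\end{corollary}

\sect{References}

{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}

\item E. Bodish, B. Elias and D. E. V. Rose, \emph{Type $B$ webs},
arXiv:2607.13252.

\item A. M. Gavrilik and N. Z. Iorgov, \emph{$q$-Deformed algebras
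$U_q(\so_n)$ and their representations}, Methods Funct. Anal. Topology
\textbf{3} (1997), no.~4, 51--63.

\item A. M. Gavrilik and A. U. Klimyk, \emph{$q$-Deformed orthogonal and
pseudo-orthogonal algebras and their representations}, Lett. Math. Phys.
\textbf{21} (1991), 215--220.

\item F. M. Goodman and H. Wenzl, \emph{Semisimplicity criteria for
algebras with a Jones basic construction}, arXiv:2605.08649.

\item M. Havl\'\i\v cek, A. U. Klimyk and S. Po\v sta,
\emph{Representations of the $q$-deformed algebra $U'_q(\so_4)$}, J. Math.
Phys. \textbf{42} (2001), 5389--5416.

\item M. Havl\'\i\v cek and S. Po\v sta, \emph{On the classification of
irreducible finite-dimensional representations of $U'_q(\so_3)$ algebra},
J. Math. Phys. \textbf{42} (2001), 472--500.

\item N. Z. Iorgov, \emph{Complete reducibility of representations of the
algebra $U'_q(\so_3)$}, Methods Funct. Anal. Topology \textbf{5} (1999),
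no.~2, 22--28.

\item N. Z. Iorgov and A. U. Klimyk, \emph{Nonclassical type
representations of the $q$-deformed algebra $U'_q(\so_n)$}, Czech. J.
Phys. \textbf{50} (2000), 85--90; arXiv:math/9911129.

\item N. Z. Iorgov and A. U. Klimyk, \emph{Classification theorem on
irreducible representations of the $q$-deformed algebra $U'_q(\so_n)$},
Int. J. Math. Math. Sci. (2005), no.~2, 225--262; arXiv:math/0702482.

\item V. F. R. Jones, \emph{Index for subfactors}, Invent. Math.
\textbf{72} (1983), 1--25.

\item A. U. Klimyk, \emph{Classification of irreducible representations of
the $q$-deformed algebra $U'_q(\so_n)$}, arXiv:math/0110038.

\item T. H. Koornwinder, \emph{The relationship between Zhedanov's algebra
$AW(3)$ and the double affine Hecke algebra in the rank one case}, SIGMA
\textbf{3} (2007), 063; arXiv:math/0612730.

\item G. Lusztig, \emph{Introduction to Quantum Groups}, Birkh\"auser,
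Boston, 1993.

\item M. Noumi, \emph{Macdonald's symmetric polynomials as zonal spherical
functions on some quantum homogeneous spaces}, Adv. Math. \textbf{123}
(1996), 16--77.

\item H. Watanabe, \emph{Classical weight modules over $\imath$quantum
groups}, J. Algebra \textbf{578} (2021), 241--302; arXiv:1912.11157.

\item H. Wenzl, \emph{On the structure of Brauer's centralizer algebras},
Ann. of Math. \textbf{128} (1988), 173--193.

\item H. Wenzl, \emph{On centralizer algebras for spin representations},
Comm. Math. Phys. \textbf{314} (2012), 243--263; arXiv:1107.4183.

\item H. Wenzl, \emph{On representations of $U'_q\so_n$}, Trans. Amer.
Math. Soc. \textbf{373} (2020), 3295--3322; arXiv:1805.06268.

\item H. Wenzl, \emph{Dualities for spin representations},
arXiv:2005.11299.

\item A. S. Zhedanov, \emph{``Hidden symmetry'' of Askey--Wilson
polynomials}, Theoret. and Math. Phys. \textbf{89} (1991), 1146--1157.

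\end{enumerate}
}

\end{document}
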